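\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\ot}{\otimes}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\id}{\operatorname{id}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Pic}{\operatorname{Pic}}

\numberwithin{equation}{section}
\title{The second page of the Hodge to de Rham spectral sequence for supervarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Polishchuk's theorems on the degeneration and non-degeneration at $E_2$ of the Hodge to de Rham spectral sequence of a supervariety.
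\end{abstract}

\maketitle

\section{Generalities}

\subsection{Introduction}

Let $X$ be a smooth proper supervariety over a field $k$, with underlying variety $X_0$. Filtering the de Rham complex by the degree of forms, one gets the {\it Hodge to de Rham} spectral sequence
$$E_1^{pq}(X)=H^q(X,\Om^p_X)\implies H^{p+q}_{dR}(X):=H^{p+q}(X,\Om^\bullet_X).$$
In characteristic zero the corresponding sequence for $X_0$ degenerates at $E_1$ (see \cite{DI}). Cacciatori, Noja and Re observed that this fails for $X$, and asked whether there is always degeneration at $E_2$ (see \cite[Problem 5.14]{CNR}).

This question was settled by Polishchuk in \cite{P}. He proved that $H_{dR}(X)\simeq H_{dR}(X_0)$, that in characteristic zero there is degeneration at $E_2$ for split $X$ and for $X$ of dimension $n|2$, and that there are counterexamples of dimension $1|3$ over every curve of genus $2$. Later, other proofs of the first statement were given in \cite[Theorem 3.5]{Xiao} and \cite[Theorem 3.22]{Dang}, and the limit filtration was studied in \cite{PV}.

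We prove all four statements without using any result of \cite{P}. The first two are easy, and we claim no novelty for their proofs. Our contribution concerns the last two, which take up most of the work in \cite{P}, and for which we know of no other proofs.

In dimension $n|2$ (see Theorem \ref{n2-thm}) the difficulty is to contract the kernel of $\Om^\bullet_X\to\Om^\bullet_{X_0}$ globally. In \cite[Lemma 2.7]{P} this is done by two inductions involving two filtrations and a series of diagram chases. We show in a few lines that the local homotopies given by Euler vector fields already agree on overlaps. The concluding dimension count is the one from \cite{P}. The use of Euler vector fields to compare splittings goes back to Koszul \cite{Koszul} (see also \cite{Bet}).

In dimension $1|3$ (see Theorem \ref{13-thm}) we keep the plan of \cite{P}: for a rank $3$ bundle $V$ on a curve $C$ with $H^0(V)=0$, the differential of a class in $H^1(\det V)$ is killed using a section of $V\ot\om_C$. In \cite{P} the bundle is required to satisfy $H^1(\underline{\operatorname{End}}_0(V)\ot\det V)=0$, and it is constructed from a cyclic triple covering by studying its Prym variety and a theta divisor. We drop this requirement. Our $V$ is a sum of three line bundles, the supervariety is given by one change of coordinate, and the verification is the identity \eqref{main-eq}. This works for every curve of genus $\ge2$, and also in characteristic $3$.

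In Sec.\ \ref{comp-sec} we compare $H_{dR}(X)$ with $H_{dR}(X_0)$. The split case is treated in Sec.\ \ref{split-sec}, dimension $n|2$ in Sec.\ \ref{n2-sec}, and dimension $1|3$ in Sec.\ \ref{13-sec}.

\bigskip

\noindent
{\it Conventions}. Subscripts $+$ and $-$ indicate even and odd parts. The differential $d$ preserves parity, so $\theta\,d\theta'=-d\theta'\,\theta$ and $d\theta\,d\theta'=d\theta'\,d\theta$ for odd functions $\theta,\theta'$. We write $\NN\subset\OO_X$ for the ideal generated by $(\OO_X)_-$, so that $\OO_{X_0}=\OO_X/\NN$, and we set
$$K:=\ker(\Om^\bullet_X\to\Om^\bullet_{X_0}).$$
A {\it splitting} of $X$ is an isomorphism of sheaves of superalgebras $\OO_X\simeq\bigwedge^\bullet V$ inducing the identity on $\OO_{X_0}$, where $V$ is a vector bundle on $X_0$. A smooth superscheme admits splittings Zariski locally (see \cite{BHRP} for the foundations). A complex of sheaves is {\it contractible} if its identity map is homotopic to zero by a $k$-linear map of sheaves.

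\subsection{Comparison with the underlying variety}\label{comp-sec}

\begin{theorem}[{\cite[Theorem 1.1]{P}}]\label{comp-thm}
For a smooth superscheme $X$ over any field, $K$ is acyclic. Thus, restriction to $X_0$ is an isomorphism $H_{dR}(X)\to H_{dR}(X_0)$.
\end{theorem}

The usual tensor product proof of the Poincar\'e lemma in the odd directions (see e.g., \cite{DM}, \cite{CKP}) applies, since it involves no denominators.

\begin{proof}
The de Rham complex $A$ of one odd variable $\theta$ has the basis $(d\theta)^j$, $\theta(d\theta)^j$, $j\ge0$, and $d(\theta(d\theta)^j)=(d\theta)^{j+1}$. So $A$ is the direct sum of $k\cdot 1$ and a contractible complex, and hence so is $A^{\ot m}$. Locally $\OO_X=\OO_{X_0}[\theta_1,\ldots,\theta_m]$ and $\Om^\bullet_X=\Om^\bullet_{X_0}\ot_k A^{\ot m}$. Therefore, $K$ is locally contractible.
\end{proof}

\section{Computations of the second page}

From here on $X$ is smooth and proper over $k$.

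\subsection{The Euler vector field and the split case}\label{split-sec}

Assume that the characteristic is zero, and fix a splitting $\OO_X\simeq\bigwedge^\bullet V$ over an open subset. The {\it Euler vector field} $\xi$ is the derivation acting on $\bigwedge^jV$ as multiplication by $j$. Let $\iota$ be the contraction with $\xi$, i.e., the $\OO_X$-linear derivation of $\Om^\bullet_X$ of degree $-1$ with $\iota(df)=\xi(f)$. We have $\iota^2=0$ and $\iota(\Om^\bullet_X)\subset\NN\Om^\bullet_X\subset K$.

The Lie derivative $L=d\iota+\iota d$ commutes with $d$ and $\iota$. If $(\theta_i)$ is a local basis of $V$, then $L$ multiplies a monomial in $\theta_i,d\theta_i$ with a coefficient in $\Om^\bullet_{X_0}$ by its total degree in $\theta_i,d\theta_i$. Since $K$ is spanned by the monomials of positive degree, $L$ is invertible on $K$. Thus, the operator $h:=\iota L^{-1}=L^{-1}\iota$ on $K$ satisfies
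\begin{equation}\label{hom-eq}
dh+hd=\id,\qquad h^2=0.
\end{equation}
This is the homotopy used in \cite{P} in the split case.

\begin{theorem}[{\cite[Theorem 2.1]{P}}]\label{split-thm}
If $X$ is split and the characteristic is zero, then restriction gives isomorphisms $E_2^{pq}(X)\simeq H^q(\Om^p_{X_0})$, and the spectral sequence of $X$ degenerates at $E_2$.
\end{theorem}

\begin{proof}
A global splitting gives a decomposition of complexes $\Om^\bullet_X=\Om^\bullet_{X_0}\oplus K$. The spectral sequence of the first summand degenerates at $E_1$, and that of the second has $E_2=0$ by \eqref{hom-eq}.
\end{proof}

\subsection{Two odd variables}\label{n2-sec}

Put $\de_{pq}=\dim\coker(H^q(\Om^p_X)\to H^q(\Om^p_{X_0}))$, so that $\de_{p,-1}=0$.

\begin{theorem}[{\cite[Theorem 2.4]{P}}]\label{n2-thm}
Let $X$ be of dimension $n|2$ over a field of characteristic zero. Then

\noindent
(i) $E_2(X)$ is purely even;

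\noindent
(ii) the spectral sequence of $X$ degenerates at $E_2$;

\noindent
(iii) $\dim E_2^{pq}(X)=h^{pq}(X_0)+\de_{p+1,q-1}-\de_{pq}$.
\end{theorem}

The main point is the following observation.

\begin{prop}\label{glue-prop}
Under the assumptions of Theorem \ref{n2-thm}, the operator $h$ does not depend on the local splitting. Hence, $K$ is contractible on all of $X$.
\end{prop}

\begin{proof}
Set $B:=\iota(K)=h(K)$. By \eqref{hom-eq}, we have $B=\ker(h)=\ker(\iota|_K)$ and $K=B+dB$. The subsheaf $B$ determines $h$, because $h(b+db')=b'$ for $b,b'\in B$. Note also that
$$\NN^2\Om^\bullet_X\subset B,$$
since $\iota(\NN^2\Om^\bullet_X)\subset\NN^3\Om^\bullet_X=0$.

Let $\xi',\iota',B'$ come from another splitting over the same open subset. As there are only two odd variables, both $\xi$ and $\xi'$ are the identity on odd functions, and both send even functions to $\NN^2$. So $\xi'-\xi$ takes values in $\NN^2$, and the derivation $\iota'-\iota$ takes values in $\NN^2\Om^\bullet_X\subset B$. Hence, $B'\subset B$, and by symmetry, $B'=B$.
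\end{proof}

\begin{proof}[Proof of Theorem \ref{n2-thm}]
Let $J^{pq}$, $I^{pq}$ and $D^{pq}$ be the kernel, the image and the cokernel of the map $H^q(\Om^p_X)\to H^q(\Om^p_{X_0})$. For each $q$, the long exact cohomology sequences of $0\to K^p\to\Om^p_X\to\Om^p_{X_0}\to0$ give exact sequences of complexes
$$0\to D^{\bullet,q-1}\to (H^q(X,K^p))_p\to J^{\bullet,q}\to0,\qquad
0\to J^{\bullet,q}\to E_1^{\bullet,q}(X)\to I^{\bullet,q}\to0.$$
The differentials of $D$ and $I$ vanish, by the degeneration for $X_0$. The complex $(H^q(X,K^p))_p$ is exact by Proposition \ref{glue-prop}. So the first sequence gives $H^p(J^{\bullet,q})\simeq D^{p+1,q-1}$, and the second gives an exact sequence
$$D^{p+1,q-1}\to E_2^{pq}(X)\to I^{pq}.$$
Its maps preserve parity and its outer terms are purely even, which proves (i). It also shows that
\begin{equation}\label{ineq-eq}
\dim E_\infty^{pq}(X)\le\dim E_2^{pq}(X)\le h^{pq}(X_0)+\de_{p+1,q-1}-\de_{pq}.
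\end{equation}
Let us sum over $p,q\ge0$ with $p+q=r$. On the left we get $\dim H^r_{dR}(X)$, which equals $\dim H^r_{dR}(X_0)$ by Theorem \ref{comp-thm}. On the right we get $\dim H^r_{dR}(X_0)-\de_{0r}$, which is no larger. Hence, all the inequalities \eqref{ineq-eq} are equalities, which proves (ii) and (iii).
\end{proof}

\subsection{Counterexamples in dimension $1|3$}\label{13-sec}

For genus $2$ and characteristic $\neq2,3$, the following result is \cite[Theorem 2.15]{P}.

\begin{theorem}\label{13-thm}
Let $C$ be a smooth projective curve of genus $g\ge2$ over an algebraically closed field of characteristic $\neq2$. Then $C=X_0$ for a smooth supervariety $X$ of dimension $1|3$ with
$$E_2^{01}(X)_-=\ker\bigl(d:H^1(X,\OO_X)_-\to H^1(X,\Om^1_X)_-\bigr)\neq0.$$
The spectral sequence of this $X$ does not degenerate at $E_2$.
\end{theorem}

We first choose the line bundles.

\begin{lemma}\label{bundle-lem}
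There are line bundles $L_1,L_2,L_3$ on $C$ with $L_1\ot L_2\ot L_3\simeq\om_C$, such that for all $i\neq j$,
$$H^0(L_i)=0,\qquad H^0(L_i\ot L_j^{-1})=0,\qquad H^0(L_i\ot\om_C)\neq0.$$
\end{lemma}

\begin{proof}
Consider triples of degrees $(g-1,g-1,0)$ with product $\om_C$. Any two members can be prescribed freely and determine the third. So these triples form an irreducible variety, and each of $L_i$, $L_i\ot L_j^{-1}$ defines a surjection from it to some $\Pic^e(C)$ with $e<g$. The bundles with a nonzero section form a proper closed subset of $\Pic^e(C)$, namely, the image of $C^e$ (empty if $e<0$). Hence, the two vanishing conditions hold for a general triple. Finally, $h^0(L_i\ot\om_C)\ge g-1>0$ by Riemann--Roch.
\end{proof}

\begin{proof}[Proof of Theorem \ref{13-thm}]
Set $V=L_1\oplus L_2\oplus L_3$, and let $Y=(C,\bigwedge^\bullet V)$ be the split supervariety. We will get $X$ by regluing $Y$ near one point, in the standard way (see \cite{Green}).

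\medskip

\noindent
{\bf Step 1. The gluing}.
Choose nonzero sections $s_i\in H^0(L_i\ot\om_C)$, a point $x\in C$ at which none of them vanishes, and a local parameter $t$ at $x$. Let $U=C\setminus\{x\}$. Let $W$ be a neighborhood of $x$ on which $t$ is regular with no other zeros, and on which $dt$ and the $s_i$ vanish nowhere. Then $s_i=\theta_i\,dt$ on $W$, where $\theta_i$ generates $L_i|_W$. Taking indices modulo $3$, set
$$\si_i=\theta_{i+1}\theta_{i+2},\qquad \Theta=\theta_1\theta_2\theta_3,\qquad w=t^{-1}(\si_1+\si_2+\si_3),\qquad c=t^{-1}\Theta.$$
Since $w$ is even and $w^2=0$, the formulas
$$\phi(f)=f+w\,\frac{df}{dt}\ \text{ for } f\in\OO_C,\qquad \phi(\theta_i)=\theta_i$$
define an automorphism $\phi$ of $\OO_Y|_{U\cap W}$, the substitution $t\mapsto t+w$. It preserves the components of a function in $\OO_C$ and in $V$, and it is the identity on $\bigwedge^{\ge2}V$. Let $X$ be glued from $Y|_U$ and $Y|_W$ by $\phi$. It is smooth of dimension $1|3$, and $X_0=C$.

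By the Mayer--Vietoris sequence, a function (resp., a $1$-form) $\gamma$ on $Y|_{U\cap W}$ has a class $[\gamma]$ in $H^1(\OO_X)$ (resp., $H^1(\Om^1_X)$). This class vanishes if and only if $\gamma=\phi(a)-b$, with $a$ regular on $Y|_U$ and $b$ regular on $Y|_W$. We will show that the odd class $[c]$ is nonzero, while $d[c]=[dc]=0$.

\medskip

\noindent
{\bf Step 2. The class $[c]$ is nonzero}.
Suppose that $c=\phi(a)-b$, where we may take $a$ and $b$ odd. Their components in $V$ agree on $U\cap W$, so they vanish, as $H^0(V)=0$. Thus, $a$ and $b$ are sections of $\bigwedge^3V\simeq\om_C$, and $a=\phi(a)=t^{-1}\Theta+b$. So $a$ is a rational differential on $C$ whose only singularity is a simple pole at $x$. This contradicts the residue theorem.

\medskip

\noindent
{\bf Step 3. The class $[dc]$ is zero}.
The section $\eta=s_1+s_2+s_3$ of $V\ot\om_C\subset\Om^1_Y$ is a global $1$-form on $Y$. On $W$ it equals $\psi\,dt$, where $\psi=\theta_1+\theta_2+\theta_3$, so $\phi(\eta)-\eta=\psi\,dw$. Differentiating the equalities $3c=\psi w$ and $c=t^{-1}\Theta$, and using $d\Theta=\sum_i\si_i\,d\theta_i$, we get
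$$3\,dc=\psi\,dw+\sum_{i,j}t^{-1}\si_i\,d\theta_j,\qquad
dc=-t^{-2}\Theta\,dt+\sum_it^{-1}\si_i\,d\theta_i.$$
Subtracting, we obtain
\begin{equation}\label{main-eq}
2\,dc=\bigl(\phi(\eta)-\eta\bigr)+t^{-2}\Theta\,dt+\sum_{i\neq j}t^{-1}\si_i\,d\theta_j.
\end{equation}
The first term on the right has class zero. The others are images of sections over $U\cap W$ under the following maps from line bundles on $C$ to $\Om^1_Y$:
\begin{align*}
\om_C^{2}\simeq{\textstyle\bigwedge^3}V\ot\om_C&\to\Om^1_Y, & a\ot\alpha&\mapsto a\alpha,\\
\om_C\ot L_i^{-1}\ot L_j\simeq L_{i+1}\ot L_{i+2}\ot L_j&\to\Om^1_Y, & a\ot b\ot e&\mapsto ab\,de\qquad(i\neq j).
\end{align*}
Here $ab\,de$ is $\OO_C$-linear in $e$, because $j\in\{i+1,i+2\}$ implies $abe=0$. The images of these maps are fixed pointwise by $\phi$, since $\phi$ fixes $\bigwedge^{\ge2}V$ and $d\theta_j$, and $\Theta\,dw=0$. So they are also maps to $\Om^1_X$, and the classes of the remaining terms in \eqref{main-eq} come from
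$$H^1(\om_C^2)\simeq H^0(\om_C^{-1})^*=0\quad\text{and}\quad H^1(\om_C\ot L_i^{-1}\ot L_j)\simeq H^0(L_i\ot L_j^{-1})^*=0.$$
Hence, $2[dc]=0$, and so $[dc]=0$.

Thus, $[c]$ is a nonzero element of $E_2^{01}(X)_-$. On the other hand, $E_\infty(X)$ is purely even by Theorem \ref{comp-thm}, so there is no degeneration at $E_2$.
\end{proof}

\begin{remark}
The restriction on the characteristic comes only from the factor $2$ in \eqref{main-eq}. It cannot be removed: by \cite[Proposition 2.3]{P}, the odd part of $E_2(X)$ always vanishes in characteristic $2$.
\end{remark}

\end{document}
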